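\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,longtable,array}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cc}{\mathbf c}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}
\renewcommand{\arraystretch}{1.15}

\title[Degenerate Principal Series of $E_8$]{Spherical Vectors and the
Degenerate Principal Series of $p$-adic Groups of Type $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 20G41, 20C08}

\begin{document}

\begin{abstract}
We give a computer-free proof of the theorem of Halawi and Segal on the
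reducibility and the socles of the degenerate principal series of the split
$p$-adic group of type $E_8$. The proof also determines the length of the
socle in the two cases which they left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Halawi and Segal described the degenerate principal series of the $p$-adic
groups of type $E_n$ in the three papers \cite{HS6,HS7,HS8}. Here we give a
short proof of the main theorem of the last one, which concerns $E_8$.

Let $G$ be the split group of type $E_8$ over a non-Archimedean local field,
and let $\pi$ be induced from a character of a maximal parabolic subgroup.
There are two problems:
\begin{itemize}
\item Decide whether $\pi$ is reducible.
\item Find the length of its socle, that is, of its maximal semi-simple
subrepresentation.
\end{itemize}
Both are solved in \cite[Theorem 3.1]{HS8}, except that in two cases the
length is only shown to be at most $2$. The proof there runs a computer
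program on Jacquet modules of dimension up to $483{,}840$. It draws on a
database of branching rules and on the representation theory of groups of
types $A_n$, $D_n$, $E_6$ and $E_7$. The cases which the program leaves
undecided are then treated by further arguments. Theorem~\ref{thm:main} below
contains that theorem and settles the two open cases.

We derive everything from one question: does the spherical vector generate
the corresponding module over a graded Hecke algebra? Deform the inducing
character along a line. The coefficient of the canonical generator in the
spherical vector then has a pole of an explicit order $r$. If a polynomial of
degree $r$ separates the initial weight from the weights which collide with
it, then in the limit it carries the spherical vector to the generator. We
obtain this polynomial by divided differences, without listing the weights.
In most cases it suffices to have a non-negative combination of simple roots
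of the Levi subgroup which pairs positively with enough roots of prescribed
heights. We call such a combination a \emph{test vector}.

A finite verification remains. It consists of $57$ test vectors, all printed
below, each checked by a few additions of small integers. No Jacquet module
is computed, no Weyl group is enumerated, and no classification for a smaller
group is used. From $p$-adic representation theory we need only the general
reduction to graded Hecke algebras \cite{Lu89,So22}.

The ingredients have known sources. Testing irreducibility by the cyclicity
of the spherical vector follows Kato's treatment of the full principal series
\cite{Ka}. Formula \eqref{eq:mac} is the graded form of Macdonald's formula
\cite{Mac}, and the elements $\tilde x$ in Lemma~\ref{lem:dual} are
Drinfeld's \cite{Dr}. The polynomials in Lemma~\ref{lem:interp} are localized
Schubert classes \cite{BGG,KK}. The use of interpolation was suggested by
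Lusztig's construction of standard modules in equivariant homology
\cite{Lu88} and by the description of the equivariant cohomology of certain
Springer fibers due to Kumar and Procesi \cite{KP}, although our proofs use
no geometry. Solleveld's proof of the generalized injectivity conjecture
\cite{So23} is also related: through Aubert duality it exhibits one
constituent of the socle, but it does not bound the length. For the use of
these socles in the study of the residual spectrum, see \cite{HSres}.

The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} sets up the Hecke algebra modules, proves the
tests, and records the data on $E_8$ which they require.
\item Section~\ref{sec:main} states Theorem~\ref{thm:main} and proves it,
apart from the unitary points and six further cases.
\item Section~\ref{sec:exc} treats those cases.
\item Appendix~\ref{app} lists the roots and the test vectors for
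Section~\ref{sec:main}.
\end{itemize}

We close with a comment on the non-unitary points of reducibility. Our formula
for them has the shape given by the Langlands--Shahidi method \cite{CS,HM},
and it is noted in \cite{HS8} that this method determines them. The same
$\mathfrak{sl}_2$-data describe the poles of spherical degenerate Eisenstein
series \cite{He}. We do not use these results.

\section{Preliminaries}\label{sec:prelim}

We first fix notation and pass to Hecke algebras. We then prove the tests,
and finally express their input in terms of the root system of type $E_8$.
Standard facts on reflection groups are used freely; see \cite{Bou,Hum}.

\subsection{Groups, Characters and Representations}

\subsubsection{Groups}
\begin{enumerate}
\item $F$ is a non-Archimedean local field and $G$ is the split group of type
$E_8$ over $F$, with a maximal split torus $T$ and a Borel subgroup
$B\supset T$.

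\item $\Phi\supset\Phi^+$ are the roots and the positive roots, and $W_G$ is
the Weyl group. The simple roots $\alpha_1,\dots,\alpha_8$ and the fundamental
weights $\omega_1,\dots,\omega_8$ are numbered as in \cite{Bou}: the nodes
$1,3,4,5,6,7,8$ form a chain and $2$ is joined to $4$. Both sets span the same
lattice $Q$. We give $V=Q\otimes\R$ the invariant inner product with
$\ip{\beta,\beta}=2$ for $\beta\in\Phi$.

\item We fix $i$ and put $\omega=\omega_i$. The maximal Levi subgroup $M=M_i$
has simple roots $\Delta_M=\{\alpha_l: l\ne i\}$, Weyl group $W_M$ and half-sum
of positive roots $\rho_M$. The \textbf{level} of a root $\beta$ is
$\ip{\omega,\beta}$, the coefficient of $\alpha_i$ in $\beta$.

\item We also fix $k\ge1$. Let $\Phi_k$ consist of the roots whose level is
divisible by $k$, let $\Phi_k^+=\Phi_k\cap\Phi^+$, and let $W$ be the Weyl
group of $\Phi_k$. The stabilizer of $\omega/k$ in $Q\rtimes W_G$ is generated
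by reflections, so
\begin{equation}\label{eq:stab}
W=\{w\in W_G: w\omega\equiv\omega \bmod kQ\}.
\end{equation}
We put $W^M=\{w\in W: w\Delta_M\subset\Phi^+\}$.
\end{enumerate}

\subsubsection{Characters}
\begin{enumerate}
\item For $s\in\R$ and a character $\chi$ of $F^\times$ of order $k$, let
$\Omega_{s,\chi}=(|\cdot|^s\chi)\circ\omega$, a character of $M$. As in
\cite{HS8}, the normalized induction $\pi=i_M^G\Omega_{s,\chi}$ is labelled by
the triple $[i,s,k]$.

\item We identify $V$ with the group of positive unramified characters of $T$.
The \textbf{initial exponent} of $\pi$ is the product of $\chi\circ\omega$ and
$-\rho_M+s\omega$. One calls $\pi$ \textbf{regular} if this character has
trivial stabilizer in $W_G$. By \eqref{eq:stab}, the stabilizer of
$\chi\circ\omega$ is $W$.
\end{enumerate}

\subsubsection{Representations}
\begin{enumerate}
\item Let $S$ be the algebra of polynomial functions on $V\otimes\C$. We regard
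$x\in V$ as the function $\ip{\cdot,x}$. The graded Hecke algebra of $\Phi_k$ is
$\HH=\C[W]\otimes S=S\otimes\C[W]$, with the relations
\[
f\,s_\alpha-s_\alpha\, s_\alpha(f)=\frac{f-s_\alpha(f)}{\alpha}
\qquad(f\in S,\ \alpha\text{ simple in }\Phi_k^+).
\]
Its center is $S^W$ \cite{Lu89}. Let $\HH_M=\C[W_M]\otimes S$.

\item For $\nu\in\C$ let $X(\nu)=\HH\otimes_{\HH_M}\C$, where $W_M$ acts
trivially on $\C$ and $S$ acts by evaluation at $\rho_M+\nu\omega$. It has the
basis $e_{w\omega}=w\otimes1$, $w\in W^M$, which $W$ permutes. In this basis $S$
acts by triangular matrices, polynomial in $\nu$, with weights
$w(\rho_M+\nu\omega)$. The eigenvector $e=e_\omega$ generates $X(\nu)$.

\item The \textbf{spherical vector} is $\sigma=\sum_{\mu\in W\omega}e_\mu$. Let
$\ell$ be the $W$-invariant functional with $\ell(e_\mu)=1$, and let
$\epsilon=|W|^{-1}\sum_{w\in W}w$. Then $\HH\sigma=S\sigma$, and
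$\epsilon v=|W^M|^{-1}\ell(v)\sigma$ for every $v$.
\end{enumerate}

We quote the following case of \cite[Theorem B]{So22}. It holds for every $F$.

\begin{Thm}\label{thm:red}
Let $\eta$ be a unitary character of $T$ whose stabilizer in $W_G$ is the Weyl
group of $\Phi_\eta=\{\beta\in\Phi:\eta\circ\beta^\vee=1\}$. The category of
representations of $G$ of finite length with cuspidal support in
$W_G(\eta V)$ is equivalent to the category of finite-dimensional modules, with
weights in $V$, over the graded Hecke algebra of $\Phi_\eta$. These equivalences
and those for Levi subgroups carry normalized parabolic induction to induction
of modules.
\end{Thm}

The hypothesis on the stabilizer removes the $R$-group and the cocycle of the
general statement. The parameters are given by the poles $|\cdot|^{\pm1}$ of the
rank one $\mu$-functions, so they are all equal and we scale them to $1$. We turn
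right modules into left modules by the anti-automorphism which fixes $S$ and
inverts the elements of $W$.

Take $\eta=\chi\circ\omega$, so that $\Phi_\eta=\Phi_k$. The equivalence is
obtained from $\operatorname{Hom}_G(\Pi,\cdot)$ with $\Pi$ induced from $B$. By
second adjointness, weights are therefore exponents along the opposite Borel
subgroup. Thus $\Omega_{s,\chi}$ corresponds to the character of $\HH_M$ of
weight $\rho_M+s\omega$, and
\[
i_M^G\Omega_{s,\chi}\quad\text{corresponds to}\quad X(s).
\]
From now on we work with these modules. The \textbf{cosocle} of a module is its
maximal semi-simple quotient.

\begin{Lem}\label{lem:dual}
\leavevmode
\begin{enumerate}
\item The socle of $X(-\nu)$ and the cosocle of $X(\nu)$ have the same length.
\item If $\sigma$ generates $X(\nu)$, then this length is $1$.
\item $X(\nu)$ is irreducible if and only if $\sigma$ generates both $X(\nu)$
and $X(-\nu)$.
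\end{enumerate}
\end{Lem}

\begin{proof}
For $x\in V$ put $\tilde x=x-\frac12\sum_{\beta\in\Phi_k^+}\ip{x,\beta}s_\beta$.
These elements and $W$ generate $\HH$, and the defining relations give
$w\tilde xw^{-1}=\widetilde{wx}$. Computing $\tilde xe$ and translating by $W$,
we get
\[
\tilde x\,e_\mu=\nu\ip{x,\mu}\,e_\mu
-\frac12\sum_{\beta\in\Phi_k,\ \ip{\mu,\beta}>0}\ip{x,\beta}\,e_{s_\beta\mu}.
\]
The second term is a skew-symmetric matrix. So, for the bilinear form in which
the $e_\mu$ are orthonormal, the transpose of $\tilde x$ on $X(\nu)$ is
$-\tilde x$ on $X(-\nu)$. The transpose of $w$ is $w^{-1}$. Hence
$Y\mapsto Y^\perp$ is an order-reversing bijection between the submodules of
$X(\nu)$ and those of $X(-\nu)$. This gives (1) and the ``only if'' part of (3).

If $\sigma$ generates $X(\nu)$, then every proper submodule is killed by
$\epsilon$ and so lies in $\ker\ell=\sigma^\perp$. The sum of all proper
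submodules is then proper, which gives (2). Taking orthogonal complements, every
non-zero submodule of $X(-\nu)$ contains $\sigma$. If $\sigma$ also generates
$X(-\nu)$, then $X(-\nu)$ is irreducible, and hence so is $X(\nu)$.
\end{proof}

\subsection{The Tests}

Let $\nu\in\R$ and $\lambda=\rho_M+\nu\omega$. Define
\[
R_0=\{\beta\in\Phi_k^+:\ip{\lambda,\beta}=0\},\qquad
R_{-1}=\{\beta\in\Phi_k^+:\ip{\lambda,\beta}=-1\},\qquad
r=|R_0|-|R_{-1}|.
\]
All these roots have positive level, since $\lambda$ is positive on the positive
roots of $M$. The stabilizer $W_\lambda$ of $\lambda$ in $W$ is the reflection
group with positive roots $R_0$, and $\omega$ is dominant and regular for it. Put
\[
D=W_\lambda\cap W^M .
\]
The generalized $\lambda$-weight space $E$ of $X(\nu)$ has dimension $|D|$.

\subsubsection{Generation by the Spherical Vector}

\begin{Prop}\label{prop:gen}
\leavevmode
\begin{enumerate}
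\item Suppose that some $f\in S$ of degree at most $r$ satisfies
$f(\omega)\ne0$ and $f(w\omega)=0$ for all $w\in D\setminus\{1\}$. Then $\sigma$
generates $X(\nu)$.
\item If $D=\{1\}$ and $r<0$, then $\sigma$ does not generate $X(\nu)$.
\item Suppose that $r=0$, that $D=\{1,w\}$ with $w\ne1$, and that
$\ip{w\omega,\beta}<0$ for all $\beta\in R_0\cup R_{-1}$. Then the cosocle of
$X(\nu)$ has length $2$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\cc=\prod_{\beta\in\Phi_k^+}(\beta+1)/\beta$. We first recall why
\begin{equation}\label{eq:mac}
\epsilon f\epsilon=|W|^{-1}\Big(\sum_{w\in W}w(\cc f)\Big)\epsilon
\qquad(f\in S).
\end{equation}
Identify $\HH\epsilon$ with $S$. A simple reflection acts by
$f\mapsto\frac1\alpha f+\frac{\alpha-1}{\alpha}s_\alpha(f)$, and this operator
fixes $f$ exactly when $s_\alpha(f)=f$. So $\epsilon$ acts by an operator
$f\mapsto\sum_w a_w\,w(f)$ with rational coefficients and with values in $S^W$,
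which forces $a_w=w(a_1)$. For the longest element $w_0$, a reduced word gives
$a_{w_0}=|W|^{-1}\prod_{\beta\in\Phi_k^+}(\beta-1)/\beta$. Thus
$a_1=|W|^{-1}\cc$, as claimed.

Put $\lambda_t=\lambda+t\omega$. For small $t\ne0$ no root vanishes on
$\lambda_t$. Hence in $X(\nu+t)$ we can write
$\sigma=\sum_{w\in W^M}\sigma_w(t)$, where $S$ acts on $\sigma_w(t)$ by the
weight $w\lambda_t$. Apply \eqref{eq:mac} to $\sigma$, with $f$ equal to $1$ at
$w\lambda_t$ and to $0$ on the rest of $W\lambda_t$. Since $\sigma_1(t)$ is a
multiple of $e$, this gives
\begin{equation}\label{eq:comp}
\ell(\sigma_w(t))=|W_M|^{-1}\cc(w\lambda_t),\qquad
\sigma_1(t)=|W_M|^{-1}\cc(\lambda_t)\,e .
\end{equation}
For $w\in D$ we have $w\lambda_t=\lambda+tw\omega$. So there is a constant
$\kappa\ne0$, independent of $w$, such that
\begin{equation}\label{eq:pole}
|W_M|^{-1}\cc(w\lambda_t)=t^{-r}\big(\kappa\,q(w\omega)+O(t)\big),\qquad
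q(y)=\frac{\prod_{\beta\in R_{-1}}\ip{y,\beta}}{\prod_{\beta\in R_0}\ip{y,\beta}} .
\end{equation}
Note that $q(\omega)>0$.

Let $p(t)=\sum_{w\in D}\sigma_w(t)$. Choose $x\in V$ which separates $\lambda$
from the other points of $W\lambda$. Then $p(t)$ is the spectral projection of
$\sigma$ for the eigenvalues of $x$ inside a small circle around
$\ip{\lambda,x}$. Therefore $p(t)$ is holomorphic at $t=0$, and $p=p(0)$ is the
component of $\sigma\in X(\nu)$ in $E$. In particular,
\begin{equation}\label{eq:Sp}
\HH\sigma\cap E=Sp .
\end{equation}

(1) The function $f_t(y)=t^rf\big((y-\lambda)/t\big)$ is a polynomial in $y$ and
$t$, because $\deg f\le r$. In $X(\nu+t)$ we have
\[
f_t\,p(t)=t^r\sum_{w\in D}f(w\omega)\,\sigma_w(t)=t^rf(\omega)\,\sigma_1(t).
\]
Letting $t\to0$ gives $f_0\,p=\kappa\,q(\omega)f(\omega)\,e$. Hence
$e\in\HH\sigma$.

(2) Here $p(t)=\sigma_1(t)\to0$, so $e\notin\HH\sigma$ by \eqref{eq:Sp}.

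(3) As $r=0$, the vector $\sigma_1(t)$ is holomorphic at $0$, and so is
$\sigma_w(t)=p(t)-\sigma_1(t)$. Hence $S$ acts on $p$ by the weight $\lambda$.
The hypothesis on signs and the equality $|R_0|=|R_{-1}|$ give $q(w\omega)>0$,
so
\[
\ell(p)=\kappa\big(q(\omega)+q(w\omega)\big)\ne0 .
\]
By \eqref{eq:Sp}, $\HH\sigma$ meets the plane $E$ in the line $\C p$. Thus
$\HH\sigma$ is a proper submodule and does not contain $e$. It follows that
$E=\C p\oplus\C e$ and that $S$ acts on $E$ by scalars.

Take $0\ne v\in E$ with $\ell(v)=0$. Then $\HH v=\C[W]v\subset\ker\ell$ is also a
proper submodule. The sum $\HH\sigma+\HH v$ contains $\C p+\C v=E$, so it is all
of $X(\nu)$. Hence $X(\nu)$ has at least two maximal submodules. On the other
hand, $e$ has non-zero image in each irreducible quotient, so each has the weight
$\lambda$, and the cosocle has length at most $\dim E=2$.
\end{proof}

\subsubsection{Test Vectors}

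The next lemma supplies the polynomial in Proposition~\ref{prop:gen}(1). For
$\xi\in V$ let
\[
d(\xi)=\#\{\beta\in R_0:\ip{\xi,\beta}<0\}.
\]

\begin{Lem}\label{lem:interp}
There is $f\in S$ of degree at most $d(\xi)$ such that $f(\omega)\ne0$, and
$f(w\omega)=0$ for every $w\in W_\lambda$ with $w\xi\ne\xi$ and
$\ip{w\xi,\omega}\ge\ip{\xi,\omega}$.
\end{Lem}

\begin{proof}
Length, dominance and the Bruhat order refer to $(W_\lambda,R_0)$. Let
$\tau\in V$ be regular for $W_\lambda$. We claim that for each $u\in W_\lambda$
there is a polynomial $f_u$, of degree at most the length of $u$, such that
\[
f_u(u\tau)\ne0,\qquad f_u(y\tau)=0\quad\text{for all }y\in W_\lambda
\text{ with }y\not\ge u .
\]
By Chevalley's theorem, $S$ is generated as an $S^{W_\lambda}$-module in degrees
at most $|R_0|$. So every function on $W_\lambda\tau$ is given by a polynomial of
degree at most $|R_0|$, and the claim holds for the longest element. For any other
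$u$ choose a simple root $\beta$ of $R_0$ with $u'=s_\beta u>u$, and put
$f_u=(f_{u'}-s_\beta(f_{u'}))/\beta$. Then
$f_u(u\tau)=-f_{u'}(u'\tau)/\ip{u\tau,\beta}\ne0$. If $f_u(y\tau)\ne0$, then
$y\ge u'$ or $s_\beta y\ge u'$, and in both cases $y\ge u$ by the lifting
property of the Bruhat order. The claim follows by descending induction.

Now let $u$ be the shortest element for which $\xi^+=u^{-1}\xi$ is dominant. Its
length is $d(\xi)$. Take $\tau=u^{-1}\omega$ and $f=f_u$, so that
$f(\omega)\ne0$. If $f(w\omega)\ne0$, then $wu\ge u$. Hence
$\xi-w\xi=u\xi^+-wu\xi^+$ is a non-negative combination of roots in $R_0$. These
have positive level, so either $w\xi=\xi$ or $\ip{w\xi,\omega}<\ip{\xi,\omega}$.
\end{proof}

A \textbf{test vector} is a vector $\xi=\sum_{l\ne i}m_l\alpha_l$ with all
$m_l\ge0$. For example, $\rho_M$ is a test vector. If $w\in D$, then each
$w\alpha_l$ with $l\neq i$ is a positive root, and so
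\begin{equation}\label{eq:ineq}
\ip{w\xi,\omega}=\sum_{l\ne i}m_l\ip{\alpha_l,w^{-1}\omega}\ge0=\ip{\xi,\omega},
\end{equation}
where every term of the sum is non-negative.

\begin{Prop}\label{prop:test}
Let $\nu\ne0$ and let $\xi$ be a test vector.
\begin{enumerate}
\item If $\ip{\xi,\beta}>0$ for at least $|R_{-1}|$ roots $\beta\in R_0$, then
$\sigma$ generates $X(\nu)$.
\item Suppose that exactly one of the seven coefficients $m_l$, $l\ne i$, is zero.
Then at most one element of $D\setminus\{1\}$ fixes $\xi$. If moreover
$d(\xi)<r$, then $\sigma$ generates $X(\nu)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) For $\beta\in R_0$ we have $\ip{\rho_M,\beta}=-\nu\ip{\omega,\beta}\ne0$.
After adding a small positive multiple of $\rho_M$ to $\xi$, we may therefore
assume that $\xi$ has trivial stabilizer in $W_\lambda$. The hypothesis gives
$d(\xi)\le r$. By \eqref{eq:ineq}, the polynomial of Lemma~\ref{lem:interp}
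satisfies the conditions of Proposition~\ref{prop:gen}(1).

(2) Let $m_l$ be the vanishing coefficient. If $w\in D$ fixes $\xi$, then every
term in \eqref{eq:ineq} is zero, so $y=w^{-1}\omega$ lies in the plane
$\R\omega+\R\omega_l$. In this plane it lies on the circle
$\ip{y,y}=\ip{\omega,\omega}$ and on the line
$\ip{y,\lambda}=\ip{\omega,\lambda}\ne0$. This leaves at most two values of $y$,
one of which is $\omega$, and $y$ determines $w$.

If such an element $w\ne1$ exists, multiply the polynomial of
Lemma~\ref{lem:interp} by $y\mapsto\ip{y-w\omega,\omega}$, which vanishes at
$w\omega$ but not at $\omega$. In either case Proposition~\ref{prop:gen}(1)
applies when $d(\xi)<r$.
\end{proof}

\subsection{The Exceptional Group of Type $E_8$}

The half-sum of the positive roots of $G$ has the form $\rho_M+b_i\omega$. A root
of level $j$ and height $n$ therefore has $\ip{\rho_M,\beta}=n-jb_i$. Put
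\[
h=b_i-\nu .
\]
A positive root of level $j$, with $k\mid j$, lies in $R_0$ if and only if its
height is $hj$. It lies in $R_{-1}$ if and only if its height is $hj-1$.

In the complex Lie algebra of type $E_8$, the root spaces of level $j>0$ span a
module for a principal $\mathfrak{sl}_2$ of the Levi subalgebra. Let
$\Sigma_{i,j}$ be the multiset of its spins, where spin $m$ means dimension
$2m+1$. Thus
\begin{equation}\label{eq:count}
\#\{\beta\text{ of level }j:\ip{\rho_M,\beta}=a\}
=\#\{m\in\Sigma_{i,j}: m-|a|\in\Z_{\ge0}\}.
\end{equation}
The spins are listed in Table~\ref{tab:spins}. By \eqref{eq:count} they can be
read from the list of roots in Table~\ref{tab:roots}. For instance, for $i=8$ the
number of roots of level $1$ increases by one at each of the heights $1,6,10$,
which gives the spins $\frac{29}2-1$, $\frac{29}2-6$ and $\frac{29}2-10$. The last
two columns of the table display the conditions of Theorem~\ref{thm:main}.

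{\small
\begin{longtable}{|c|c|c|l|l|l|}
\caption{Spins, and the values of $-s$ which they contribute when $k\mid j$.}
\label{tab:spins}\\ \hline
$i$&$b_i$&$j$&$\Sigma_{i,j}$&reducible&non-regular\\ \hline
\endfirsthead
\hline
$i$&$b_i$&$j$&$\Sigma_{i,j}$&reducible&non-regular\\ \hline
\endhead
1&$\frac{23}2$&1&$\frac{21}2,\frac{15}2,\frac{11}2,\frac92,\frac32$
 &$\frac{23}2,\frac{17}2,\frac{13}2,\frac{11}2,\frac52$
 &$\frac{21}2,\frac{19}2,\dots,\frac12$\\
&&2&$6,0$&$\frac72,\frac12$&$3,\frac52,\dots,0$\\ \hline
2&$\frac{17}2$&1&$\frac{15}2,\frac{11}2,\frac92,\frac72,\frac52,\frac32$
 &$\frac{17}2,\frac{13}2,\frac{11}2,\frac92,\frac72,\frac52$
 &$\frac{15}2,\frac{13}2,\dots,\frac12$\\
&&2&$6,4,2,0$&$\frac72,\frac52,\frac32,\frac12$&$3,\frac52,\dots,0$\\
&&3&$\frac72$&$\frac32$&$\frac76,\frac56,\frac12,\frac16$\\ \hline
3&$\frac{13}2$&1&$\frac{11}2,\frac92,\frac72,\frac52,\frac32,\frac12$
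 &$\frac{13}2,\frac{11}2,\frac92,\frac72,\frac52,\frac32$
 &$\frac{11}2,\frac92,\dots,\frac12$\\
&&2&$6,4,3,2,0$&$\frac72,\frac52,2,\frac32,\frac12$&$3,\frac52,\dots,0$\\
&&3&$\frac72,\frac52$&$\frac32,\frac76$&$\frac76,\frac56,\frac12,\frac16$\\
&&4&$3$&$1$&$\frac34,\frac12,\frac14,0$\\ \hline
4&$\frac92$&1&$\frac72,\frac52,\frac52,\frac32,\frac32,\frac12$
 &$\frac92,\frac72,\frac52,\frac32$&$\frac72,\frac52,\frac32,\frac12$\\
&&2&$4,3,2,2,1,0$&$\frac52,2,\frac32,1,\frac12$&$2,\frac32,\dots,0$\\
&&3&$\frac72,\frac52,\frac32,\frac12$&$\frac32,\frac76,\frac56,\frac12$
 &$\frac76,\frac56,\frac12,\frac16$\\
&&4&$3,2,1$&$1,\frac34,\frac12$&$\frac34,\frac12,\frac14,0$\\
&&5&$\frac32,\frac12$&$\frac12,\frac3{10}$&$\frac3{10},\frac1{10}$\\
&&6&$2$&$\frac12$&$\frac13,\frac16,0$\\ \hline
5&$\frac{11}2$&1&$\frac92,\frac72,\frac52,\frac52,\frac32,\frac32,\frac12$
 &$\frac{11}2,\frac92,\frac72,\frac52,\frac32$&$\frac92,\frac72,\dots,\frac12$\\
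&&2&$4,3,2,2,1,0$&$\frac52,2,\frac32,1,\frac12$&$2,\frac32,\dots,0$\\
&&3&$\frac72,\frac52,\frac32,\frac12$&$\frac32,\frac76,\frac56,\frac12$
 &$\frac76,\frac56,\frac12,\frac16$\\
&&4&$3,1$&$1,\frac12$&$\frac34,\frac12,\frac14,0$\\
&&5&$\frac32$&$\frac12$&$\frac3{10},\frac1{10}$\\ \hline
6&$7$&1&$6,5,4,3,2,1$&$7,6,5,4,3,2$&$6,5,\dots,0$\\
&&2&$5,4,3,1$&$3,\frac52,2,1$&$\frac52,2,\dots,0$\\
&&3&$5,2$&$2,1$&$\frac53,\frac43,\dots,0$\\
&&4&$1$&$\frac12$&$\frac14,0$\\ \hline
7&$\frac{19}2$&1&$\frac{17}2,\frac{15}2,\frac92,\frac72,\frac12$
 &$\frac{19}2,\frac{17}2,\frac{11}2,\frac92,\frac32$
 &$\frac{17}2,\frac{15}2,\dots,\frac12$\\
&&2&$8,4,0$&$\frac92,\frac52,\frac12$&$4,\frac72,\dots,0$\\
&&3&$\frac12$&$\frac12$&$\frac16$\\ \hline
8&$\frac{29}2$&1&$\frac{27}2,\frac{17}2,\frac92$
 &$\frac{29}2,\frac{19}2,\frac{11}2$&$\frac{27}2,\frac{25}2,\dots,\frac12$\\
&&2&$0$&$\frac12$&$0$\\ \hline
\end{longtable}}

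Taking $a=-j\nu$ and $a=-j\nu-1$ in \eqref{eq:count}, we obtain
\begin{equation}\label{eq:r}
r=\begin{cases}
\phantom{-}\sum_{k\mid j}\#\{m\in\Sigma_{i,j}:m=j\nu\},&\nu\ge0,\\[2pt]
-\sum_{k\mid j}\#\{m\in\Sigma_{i,j}:m=-j\nu-1\},&\nu<0,
\end{cases}
\end{equation}
and, for $\nu\ge0$,
\begin{equation}\label{eq:N}
|R_{-1}|=\sum_{k\mid j}N_j,\qquad
N_j=\#\{m\in\Sigma_{i,j}:m-j\nu\in\Z_{\ge1}\}.
\end{equation}

We write a vector $\sum m_l\alpha_l$ as the string $m_1m_2\cdots m_8$. A
non-simple positive root $\beta$ also has a \textbf{symbol} $I|J$, where $I$ lists
the nodes $l$ with $\ip{\beta,\alpha_l}=1$ and $J$ lists those with
$\ip{\beta,\alpha_l}=-1$. Thus
\[
\beta=\sum_{l\in I}\omega_l-\sum_{l\in J}\omega_l,\qquad
\ip{\xi,\beta}=\sum_{l\in I}m_l-\sum_{l\in J}m_l .
\]

\section{The Main Theorem}\label{sec:main}

\begin{Thm}\label{thm:main}
Let $\pi=i_{M_i}^G\Omega_{s,\chi}$, where $s\le0$ and $\chi$ has order $k$.
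\begin{enumerate}
\item $\pi$ is non-regular if and only if $\max\Sigma_{i,j}+js\in\Z_{\ge0}$ for
some level $j>0$ divisible by $k$.
\item If $s<0$, then $\pi$ is reducible if and only if $-js-1\in\Sigma_{i,j}$ for
some level $j>0$ divisible by $k$. If $s=0$, then $\pi$ is reducible if and only
if $i=6$ and $k\le2$.
\item The socle of $\pi$ has length $2$ when $[i,s,k]$ is one of
\[
[1,-\tfrac52,1],\quad[2,-\tfrac12,1],\quad[3,-\tfrac12,2],\quad
[6,0,1],\quad[6,0,2],\quad[7,-\tfrac32,1].
\]
In every other case $\pi$ has a unique irreducible subrepresentation.
\end{enumerate}
\end{Thm}

\begin{Remark}
For given $i$ and $k$, collect the entries in the last two columns of
Table~\ref{tab:spins} over the rows with $k\mid j$, and add the reducible points
$[6,0,1]$ and $[6,0,2]$. The result is the eight tables of
\cite[Theorem 3.1(1)]{HS8}. Part (3) sharpens \cite[Theorem 3.1(2)]{HS8}, where
the lengths for $[2,-\frac12,1]$ and $[5,-\frac12,1]$ are bounded by $2$. They are
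$2$ and $1$ respectively.
\end{Remark}

The theorem follows from the next proposition. We use round brackets for the
triple $(i,\nu,k)$ which defines $X(\nu)$.

\begin{Prop}\label{prop:main}
Let $\nu\ge0$. If $(i,\nu,k)$ is one of
\[
(1,\tfrac52,1),\quad(2,\tfrac12,1),\quad(3,\tfrac12,2),\quad
(6,0,1),\quad(6,0,2),\quad(7,\tfrac32,1),
\]
then the cosocle of $X(\nu)$ has length $2$. Otherwise $\sigma$ generates $X(\nu)$.
\end{Prop}

We first deduce the theorem. We then prove the proposition in the cases covered by
Proposition~\ref{prop:test}(1), and finish its proof in Section~\ref{sec:exc}.

\subsection{Regularity, Reducibility and Subrepresentations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The stabilizer of the initial exponent is the group $W_\lambda$ for $\nu=-s$. It is
non-trivial exactly when $R_0\ne\emptyset$, so (1) follows from \eqref{eq:count}.

Part (3) follows from Proposition~\ref{prop:main} and Lemma~\ref{lem:dual}(1),(2),
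with $\nu=-s$. The case $s=0$ of (2) follows from Proposition~\ref{prop:main} and
Lemma~\ref{lem:dual}(3).

Let $s<0$, and apply the tests with $\nu=s$. The test vector $\rho_M$ is positive on
all of $R_0$. So $\ip{w\rho_M,\omega}<0$ for $1\ne w\in W_\lambda$, and $D=\{1\}$ by
\eqref{eq:ineq}. If the condition in (2) holds, then $r<0$ by \eqref{eq:r}, and
$X(s)$ is reducible by Proposition~\ref{prop:gen}(2).

If the condition fails, then $r=0$, and $\sigma$ generates $X(s)$ by
Proposition~\ref{prop:test}(1) with $\xi=\rho_M$. By Table~\ref{tab:spins}, the four
triples with $s<0$ listed in (3) all satisfy the condition. So $[i,s,k]$ is not one
of them, and $\sigma$ generates $X(-s)$ by Proposition~\ref{prop:main}. Hence $X(s)$
is irreducible by Lemma~\ref{lem:dual}(3).
\end{proof}

\begin{Remark}
For $s<0$ the equality $D=\{1\}$ also shows that $\pi$ has a unique irreducible
quotient. For $s=0$ the socle and the cosocle have the same length, by
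Lemma~\ref{lem:dual}(1).
\end{Remark}

\subsection{Generation in the General Case}\label{subsec:general}

Let $\nu>0$. We look for a test vector as in Proposition~\ref{prop:test}(1).

If $R_{-1}=\emptyset$, any test vector will do. If $R_{-1}=\{\gamma\}$, then
$\ip{\rho_M,\gamma}<0$, so $\ip{\alpha,\gamma}=-1$ for some $\alpha\in\Delta_M$.
Then $\gamma+\alpha\in R_0$ and $\ip{\alpha,\gamma+\alpha}=1$, so we may take
$\xi=\alpha$.

By \eqref{eq:N}, it remains to consider the pairs $(i,\nu)$ with $\sum_jN_j\ge2$.
From Table~\ref{tab:spins}, these are the $51$ pairs in Table~\ref{tab:tests} and the
pair $(1,\frac52)$. Each unstarred row of Table~\ref{tab:tests} gives a test vector
$\xi$ and, for every level $j$, a list of $N_j$ roots of level $j$ and height $hj$ on
which $\xi$ is positive. Keeping the levels divisible by $k$, we see that $\sigma$
generates $X(\nu)$ for every $k$.

For example, let $(i,\nu)=(6,2)$. Then $h=5$, $N_1=4$, $N_2=1$ and $N_3=N_4=0$. The
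table gives $\xi=40230030$. Its values on the roots $16|27$, $27|38$, $37|128$,
$48|23$, of level $1$ and height $5$, are $4-3$, $3-2$, $5-4$, $3-2$. Its value on
the root $16|38$, of level $2$ and height $10$, is $4-2$.

For $(1,\frac52)$ and the four starred pairs, the non-zero $N_j$ are as follows:
\[
\begin{array}{c|ccccc}
(i,\nu)&(1,\frac52)&(2,\frac12)&(3,\frac12)&(4,\frac12)&(7,\frac32)\\ \hline
N_1,N_2,\dots&4,1&6,3,1&5,4,2,1&5,4,2,1&4,2
\end{array}
\]
The starred rows treat only some of the levels. They cover $(2,\frac12,2)$,
$(3,\frac12,3)$, $(7,\frac32,2)$ and $(4,\frac12,k)$ for $k\ge2$. After discarding
the triples with $|R_{-1}|\le1$, we are left with
\begin{equation}\label{eq:six}
(1,\tfrac52,1),\quad(2,\tfrac12,1),\quad(3,\tfrac12,1),\quad(3,\tfrac12,2),\quad
(4,\tfrac12,1),\quad(7,\tfrac32,1).
\end{equation}

\section{Exceptional Cases}\label{sec:exc}

To complete the proof of Proposition~\ref{prop:main}, we treat $\nu=0$ and the six
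triples \eqref{eq:six}.

\subsection{The Unitary Cases}

\begin{Prop}
If $i=6$ and $k\le2$, then the cosocle of $X(0)$ has length $2$. Otherwise $\sigma$
generates $X(0)$.
\end{Prop}

\begin{proof}
Every $w\in D$ fixes $\lambda=\rho_M$, which is a test vector with seven positive
coefficients. By \eqref{eq:ineq}, $w^{-1}\omega$ is orthogonal to $\Delta_M$, so
$w\omega=\pm\omega$. Thus $D$ has at most one element $w\ne1$, and it satisfies
$w\omega=-\omega$. By \eqref{eq:r}, $r\ge0$.

If $k\ge3$, then $2\omega\notin kQ$, so $D=\{1\}$ by \eqref{eq:stab}. Apply
Proposition~\ref{prop:gen}(1) with $f=1$.

If $k\le2$ and $i\ne6$, then $0\in\Sigma_{i,2}$, so $r\ge1$. Apply
Proposition~\ref{prop:gen}(1) with $f(y)=\ip{y+\omega,\omega}$.

If $k\le2$ and $i=6$, then no spin is $0$, so $r=0$. Let $w_M$ be the longest element
of $W_M$. The element $w=-w_M\in W_G$ sends $\omega$ to $-\omega$, so it lies in $W$
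by \eqref{eq:stab}. It permutes $\Delta_M$, so it lies in $D$. Since $-\omega$ is
negative on $R_0\cup R_{-1}$, Proposition~\ref{prop:gen}(3) applies.
\end{proof}

\subsection{The Six Remaining Cases}

For each triple in \eqref{eq:six}, Table~\ref{tab:exc} gives $r$, the whole of $R_0$,
and a test vector $\xi$ with exactly six non-zero coefficients. Semicolons separate
the levels. The vector $\xi$ is orthogonal to every root listed, except for the three
underlined roots, on which it takes the value $-5$.

{\small
\begin{longtable}{|c|c|c|c|L{9.2cm}|}
\caption{Data for the triples \eqref{eq:six}.}\label{tab:exc}\\ \hline
$(i,\nu,k)$&$h$&$r$&$\xi$&$R_0$\\ \hline
\endfirsthead
$(1,\frac52,1)$&9&0&01111011&35|47, 37|58, 157|368, 148|35; 18|7\\ \hline
$(2,\frac12,1)$&8&0&20332011&36|57, 15|37, 147|358, 128|4, 57|168, 48|15;
 3|18, 48|37, 257|46; 23|4\\ \hline
$(3,\frac12,2)$&6&0&12020343&27|68, 46|258, 48|26, 368|47; 23|4\\ \hline
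$(7,\frac32,1)$&8&0&11033101&147|358, 128|4, 57|168, 48|15; 257|46, 6|2\\ \hline
$(3,\frac12,1)$&6&1&12020343&14|36, 126|47, 17|28, 46|157, 237|148, 38|12;
 27|68, 46|258, 48|26, 368|47; 18|7, 37|16; 23|4\\ \hline
$(4,\frac12,1)$&4&4&21203430&12|5, 15|26, 235|146, 26|37, 36|127, 47|238;
 36|57, 15|37, 147|358, 57|168, \underline{48|15};
 27|68, 46|258, \underline{48|26}; 3|18, \underline{48|37}\\ \hline
\end{longtable}}

\begin{Prop}
For $(3,\frac12,1)$ and $(4,\frac12,1)$, the vector $\sigma$ generates $X(\nu)$. For
the other four triples in \eqref{eq:six}, the cosocle of $X(\nu)$ has length $2$.
\end{Prop}

\begin{proof}
For $(3,\frac12,1)$ we have $d(\xi)=0$ and $r=1$. For $(4,\frac12,1)$ we have
$d(\xi)=3$ and $r=4$. In both cases Proposition~\ref{prop:test}(2) applies.

In the other four cases $r=0$, and $W_\lambda$ fixes $\xi$. So $|D|\le2$ by
Proposition~\ref{prop:test}(2). Let $w\in W_\lambda$ be the product of the reflections
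in the following mutually orthogonal roots $\beta\in R_0$. It is an involution, and
$w\omega=\omega-\sum_\beta\ip{\omega,\beta}\beta$ is read from the symbols.
\[
\begin{array}{c|l|l|l|c}
(i,\nu,k)&\text{roots }\beta&\text{levels}&w\omega&l\\ \hline
(1,\frac52,1)&18|7,\ \ 37|58,\ \ 157|368&2,1,1&\omega_6-2\omega_1&6\\
(2,\frac12,1)&23|4,\ \ 48|37,\ \ 57|168,\ \ 147|358&3,2,1,1&\omega_6-2\omega_2&6\\
(3,\frac12,2)&23|4,\ \ 46|258,\ \ 48|26&4,2,2&2\omega_5-3\omega_3&5\\
(7,\frac32,1)&257|46,\ \ 6|2,\ \ 147|358,\ \ 48|15&2,2,1,1&\omega_3-2\omega_7&3
\end{array}
\]
For $\alpha\in\Delta_M$ the root $w\alpha$ has level $\ip{w\omega,\alpha}\ge0$. If
this level is $0$, then $w\alpha$ is a root of $M$ with
$\ip{\rho_M,w\alpha}=\ip{\lambda,w\alpha}=\ip{\lambda,\alpha}=1$. So $w\alpha$ is
positive in either case, and $D=\{1,w\}$.

Finally, $R_0\cup R_{-1}$ consists of the roots of level $j$, with $k\mid j$, and of
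height $hj$ or $hj-1$. By Table~\ref{tab:roots}, in each of them the coefficient of
$\alpha_l$ is at most $j$. Hence $w\omega$ is negative on all of them, and
Proposition~\ref{prop:gen}(3) applies.
\end{proof}

This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}.

\appendix
\section{Roots and Test Vectors}\label{app}

\subsection{The Positive Roots}

Table~\ref{tab:roots} is the list of \cite[Planche VII]{Bou}, sorted by height. Each
non-simple root is followed by its symbol. For $\beta=c_1\cdots c_8$, the number
$\ip{\beta,\alpha_l}$ is $2c_l$ minus the sum of the coefficients at the neighbours of
$l$.

{\footnotesize
\begin{longtable}{|c|L{14cm}|}
\caption{The positive roots of $E_8$.}\label{tab:roots}\\ \hline
height&roots\\ \hline
\endfirsthead
\hline height&roots\\ \hline
\endhead
1&$\alpha_1,\dots,\alpha_8$\\
2&10100000~(13|4), 01010000~(24|35), 00110000~(34|125), 00011000~(45|236),
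 00001100~(56|47), 00000110~(67|58), 00000011~(78|6)\\
3&10110000~(14|25), 01110000~(23|15), 01011000~(25|36), 00111000~(35|126),
 00011100~(46|237), 00001110~(57|48), 00000111~(68|5)\\
4&11110000~(12|5), 10111000~(15|26), 01111000~(235|146), 01011100~(26|37),
 00111100~(36|127), 00011110~(47|238), 00001111~(58|4)\\
5&11111000~(125|46), 10111100~(16|27), 01121000~(4|16), 01111100~(236|147),
 01011110~(27|38), 00111110~(37|128), 00011111~(48|23)\\
6&11121000~(14|36), 11111100~(126|47), 10111110~(17|28), 01121100~(46|157),
 01111110~(237|148), 01011111~(28|3), 00111111~(38|12)\\
7&11221000~(3|6), 11121100~(146|357), 11111110~(127|48), 10111111~(18|2),
 01122100~(5|17), 01121110~(47|158), 01111111~(238|14)\\
8&11221100~(36|57), 11122100~(15|37), 11121110~(147|358), 11111111~(128|4),
 01122110~(57|168), 01121111~(48|15)\\
9&11222100~(35|47), 11221110~(37|58), 11122110~(157|368), 11121111~(148|35),
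 01122210~(6|18), 01122111~(58|16)\\
10&11232100~(4|27), 11222110~(357|468), 11221111~(38|5), 11122210~(16|38),
 11122111~(158|36), 01122211~(68|17)\\
11&12232100~(2|7), 11232110~(47|268), 11222210~(36|48), 11222111~(358|46),
 11122211~(168|37), 01122221~(7|1)\\
12&12232110~(27|68), 11232210~(46|258), 11232111~(48|26), 11222211~(368|47),
 11122221~(17|3)\\
13&12232210~(26|58), 12232111~(28|6), 11233210~(5|28), 11232211~(468|257),
 11222221~(37|4)\\
14&12233210~(25|48), 12232211~(268|57), 11233211~(58|27), 11232221~(47|25)\\
15&12243210~(4|38), 12233211~(258|47), 12232221~(27|5), 11233221~(57|26)\\
16&12343210~(3|18), 12243211~(48|37), 12233221~(257|46), 11233321~(6|2)\\
17&22343210~(1|8), 12343211~(38|17), 12243221~(47|36), 12233321~(26|4)\\
18&22343211~(18|7), 12343221~(37|16), 12243321~(46|35)\\
19&22343221~(17|6), 12343321~(36|15), 12244321~(5|3)\\
20&22343321~(16|5), 12344321~(35|14)\\
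21&22344321~(15|4), 12354321~(4|12)\\
22&22354321~(14|23), 13354321~(2|1)\\
23&23354321~(12|3), 22454321~(3|2)\\
24--29&23454321~(23|4), 23464321~(4|5), 23465321~(5|6), 23465421~(6|7),
 23465431~(7|8), 23465432~(8|)\\ \hline
\end{longtable}}

\subsection{The Test Vectors}

Table~\ref{tab:tests} is used in Section~\ref{subsec:general}. For each level $j$ in
the fifth column, the last column lists $N_j$ roots of level $j$ and height $hj$ on
which $\xi$ is positive. Semicolons separate the levels. In an unstarred row, $N_j=0$
for the levels not shown.

{\footnotesize
\begin{longtable}{|c|c|c|c|c|L{7.4cm}|}
\caption{Test vectors for Proposition~\ref{prop:test}(1).}\label{tab:tests}\\ \hline
$i$&$\nu$&$h$&$\xi$&$j$&roots with $\ip{\xi,\beta}>0$\\ \hline
\endfirsthead
\hline $i$&$\nu$&$h$&$\xi$&$j$&roots with $\ip{\xi,\beta}>0$\\ \hline
\endhead
1&13/2&5&00002100&1&125|46, 16|27\\
1&11/2&6&00010010&1&14|36, 17|28\\
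1&9/2&7&00100021&1&3|6, 127|48, 18|2\\
1&7/2&8&03021200&1&36|57, 15|37, 147|358, 128|4\\
1&3/2&10&00413500&1; 2&4|27, 357|468, 38|5, 16|38; 16|5\\
1&1/2&11&01368400&1; 2&2|7, 47|268, 36|48, 358|46, 168|37; 14|23\\ \hline
2&9/2&4&10000100&1&12|5, 26|37\\
2&7/2&5&00012010&1&125|46, 4|16, 27|38\\
2&5/2&6&00040361&1; 2&14|36, 46|157, 237|148, 28|3; 27|68\\
2&3/2&7&40835700&1; 2&3|6, 146|357, 127|48, 5|17, 238|14; 25|48, 268|57\\
2&1&15/2&00010010&2&4|38, 27|5\\
2&1/2*&8&00123000&2&3|18, 48|37, 257|46\\ \hline
3&7/2&3&01020000&1&14|25, 23|15\\
3&5/2&4&30002400&1; 2&12|5, 15|26, 36|127; 36|57\\
3&3/2&5&00036210&1; 2&125|46, 16|27, 4|16, 37|128; 4|27, 357|468\\
3&1&11/2&01023000&2&2|7, 47|268, 358|46\\
3&1/2*&6&00000012&3&18|7, 37|16\\
3&1/6&19/3&00000120&3&17|6, 36|15\\ \hline
4&3/2&3&10200300&1; 2&14|25, 23|15, 46|237; 46|157\\
4&1&7/2&00101000&2&3|6, 5|17\\
4&1/2*&4&00300351&2; 3; 4&36|57, 147|358, 57|168, 48|15; 27|68, 46|258; 3|18\\
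4&1/4&17/4&10200000&4&1|8, 38|17\\
4&1/6&13/3&03004200&3; 6&26|58, 28|6, 5|28; 5|6\\ \hline
5&5/2&3&01000010&1&25|36, 57|48\\
5&3/2&4&40200301&1; 2&15|26, 26|37, 36|127, 58|4; 15|37\\
5&1&9/2&00100100&2&35|47, 6|18\\
5&1/2&5&(8,2,21,9,0,0,5,15)&1; 2; 3; 4&125|46, 16|27, 4|16, 236|147, 37|128, 48|23;
 4|27, 357|468, 158|36, 68|17; 258|47, 57|26; 35|14\\
5&1/6&16/3&00120100&3&3|18, 48|37, 6|2\\ \hline
6&4&3&00010001&1&46|237, 68|5\\
6&3&4&01023000&1&26|37, 47|238, 58|4\\
6&2&5&40230030&1; 2&16|27, 27|38, 37|128, 48|23; 16|38\\
6&3/2&11/2&00100010&2&36|48, 7|1\\
6&1&6&82690005&1; 2; 3&126|47, 17|28, 46|157, 28|3, 38|12;
 46|258, 368|47, 17|3; 46|35\\
6&1/2&13/2&00321000&2&5|28, 468|257, 37|4\\
6&1/3&20/3&10200000&3&16|5, 35|14\\ \hline
7&13/2&3&00001200&1&57|48, 68|5\\
7&11/2&4&00012000&1&47|238, 58|4\\
7&9/2&5&01020000&1&27|38, 48|23\\
7&7/2&6&40200003&1; 2&17|28, 28|3, 38|12; 17|3\\
7&5/2&7&32640000&1; 2&127|48, 18|2, 47|158, 238|14; 47|25\\
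7&3/2*&8&00002100&2&257|46, 6|2\\
7&1&17/2&02010000&2&47|36, 26|4\\
7&1/2&9&00362100&1; 2&37|58, 148|35, 6|18, 58|16; 37|16, 46|35\\ \hline
8&15/2&7&10200000&1&18|2, 238|14\\
8&13/2&8&02010000&1&128|4, 48|15\\
8&11/2&9&00021000&1&148|35, 58|16\\
8&9/2&10&00100100&1&38|5, 68|17\\
8&7/2&11&00003210&1&358|46, 168|37, 7|1\\
8&5/2&12&30210000&1&48|26, 368|47, 17|3\\
8&3/2&13&01320000&1&28|6, 468|257, 37|4\\
8&1/2&14&00021200&1&268|57, 58|27, 47|25\\ \hline
\end{longtable}}

\end{document}
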